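\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fT}{\mathfrak{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
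\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Liaison extension and Gorenstein liaison on quadrics]
{Liaison extension and the Lazarsfeld-Rao property for Gorenstein liaison on quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define liaison extension, a common generalization of liaison addition and elementary biliaison. On any normal quadric of dimension at least three, each even Gorenstein liaison class in codimension two is generated from any one of its members by liaison extensions with linear spaces and CI-biliaisons. On the non-singular quadric threefold we prove a Lazarsfeld-Rao theorem for every non-zero Rao module: the curves of minimal degree form an irreducible family, and, up to deformation, the whole class arises by ascending operations from this family and at most one other. We determine when the second family is needed, and show that it sometimes is.
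\end{abstract}

\maketitle

\section{Introduction}

The Lazarsfeld-Rao property says that an even complete intersection liaison class in codimension two is built from a single irreducible family. The members of minimal degree form such a family, and every other member arises from one of them by ascending elementary biliaisons and a deformation (cf.\ \cite{BBM}, \cite{MP}, \cite{BM}, \cite{N}). In the form proved in \cite[Theorem 2.4]{H}, following Strano, no deformation is needed:

\begin{enumerate}
\item A subscheme whose degree is not minimal in its CI-biliaison class has a strictly descending elementary biliaison.
\item The subschemes of minimal degree in the class are connected by elementary biliaisons of height zero.
\end{enumerate}

Hartshorne, Migliore and Nagel \cite{HMN} asked what replaces this structure for even Gorenstein liaison. Their test cases were two quadrics in $\PP^4$, the non-singular one and the one with a single double point. On these, the Rao module up to shift determines the even Gorenstein liaison class of a curve (\cite[Theorem 6.2]{CDH}, \cite[Theorem 6.2]{CH}). Their structure theorem \cite[Theorem 5.1]{HMN} treats one class on one of these threefolds: the non-licci ACM curves on the non-singular quadric all arise from a line by CI-biliaisons and by liaison additions, in the sense of Schwartau \cite{Sch}, with lines. They also showed that liaison addition is insufficient for the Rao module $k$, and asked whether there is a non-split version of it, for which they proposed the name {\em liaison extension} \cite[Example 5.5, Remark 5.9]{HMN}. Two questions remain.

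\medskip

\noindent {\bf Question 1}: Is there such an operation, and does it generate every even Gorenstein liaison class on a quadric, using lines only?

\medskip

\noindent {\bf Question 2}: Can every curve be reached from one of minimal degree by ascending operations, up to deformation?

\medskip

Other work on these classes is mostly concerned with deciding equivalence. The CI-biliaison classes of ACM curves on the non-singular quadric are classified in \cite{D}, and the Horrocks correspondence is extended to ACM varieties in \cite{MR}. The filtration criterion for Gorenstein liaison in \cite{CDH} has recently been applied in \cite{So} to show that ACM curves in projective space are glicci. We know of no earlier Lazarsfeld-Rao-type theorem for the non-ACM Gorenstein liaison classes on a quadric threefold.

We work over an algebraically closed field $k$ of characteristic $\neq 2$. The ambient scheme $X$ is a normal arithmetically Gorenstein variety of dimension at least three, with coordinate ring $S$. {\em Subschemes} are non-empty and locally Cohen-Macaulay of pure codimension two in $X$. Ideals, links and biliaisons are taken in $X$; see \cite{CDH} for the definitions. An elementary biliaison is {\em ascending} if its height is $\geq 0$. A sheaf is {\em dissoci\'e} if it is a sum of sheaves $\cO(a) = \cO_X(a)$. An {\em $\cN$-type module} of $C$ is a graded module $N$ with $\Ext^1_S(N,S)=0$ that fits into an exact sequence
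\[
0 \to L \to N \to I_C(a) \to 0
\]
with $L$ free. By Rao's theorem \cite[Theorem 2.16]{CDH}, two subschemes are in the same CI-biliaison class if and only if their $\cN$-type modules agree up to free summands and twist.

In section 2 we define liaison extension. In section 3 we answer Question 1 affirmatively on all normal quadrics, with codimension two linear spaces in the role of lines (Theorem \ref{thm-gen}). In section 4 we determine the numerical types of all curves with a given Rao module on the non-singular quadric threefold. Section 5 contains our main result, Theorem \ref{thm-main}, which settles Question 2 for every non-ACM class on that threefold:

\begin{itemize}
\item The curves of minimal degree form an irreducible family.
\item Up to deformation, every curve arises from this family, or from at most one more, by ascending liaison extensions with lines and ascending elementary CI-biliaisons.
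\item The second family is needed exactly when a numerical condition on the Rao module holds. This can happen, but not if some curve of minimal degree is integral.
\end{itemize}

We finish by proving the analogue of \cite[Theorem 5.1]{HMN} for ACM curves on the quadric with one double point (Theorem \ref{thm-node}).

\section{Liaison extension}

\begin{definition} \label{def-ext}
A subscheme $C$ is a {\em liaison extension of $C_1$ by $C_2$}, of degrees $(f_1,f_2)$, if there are exact sequences of graded $S$-modules
\begin{gather}
0 \to I_{C_2}(-f_1) \to G \to I_{C_1}(-f_2) \to 0, \label{eq-G1}\\
0 \to S(-f_1-f_2) \to G \to I_C \to 0 \label{eq-G2}
\end{gather}
such that $\Ext^1_S(G,S) \to \Ext^1_S(I_{C_2}(-f_1),S)$ is surjective. It is {\em ascending} if $f_2 \geq 0$. A liaison extension of $C_1$ {\em with} $C_2$ is one of $C_1$ by $C_2$ or of $C_2$ by $C_1$.
\end{definition}

The composition $S(-f_1-f_2) \to I_{C_1}(-f_2)$ is a form $F_1 \in I_{C_1}$ of degree $f_1$. It is non-zero, because $I_C$ is torsion-free and $I_{C_2}$ is not principal. Hence $f_1 \geq 1$, and
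\[
I_C/F_1 I_{C_2} \cong (I_{C_1}/F_1S)(-f_2).
\]
For empty $C_2$ this would define an elementary biliaison of height $f_2$. The liaison addition $I_C = F_2I_{C_1}+F_1I_{C_2}$ is an ascending liaison extension in which \eqref{eq-G1} splits \cite[Lemma 2.2]{HMN}.

If $\dim X=3$, it is enough to give \eqref{eq-G1} and \eqref{eq-G2} as sequences of sheaves, and to require that the induced sequence of Rao modules
\begin{equation} \label{eq-rao}
0 \to M(C_2)(-f_1) \to M(C) \to M(C_1)(-f_2) \to 0
\end{equation}
be exact. Indeed, exactness on the left gives \eqref{eq-G1} on global sections, and exactness on the right is Serre dual to the condition on $\Ext^1$.

We write $H_C(t)$ for the Hilbert series of $S/I_C$, and $H_X(t)$ for that of $S$.

\begin{lemma} \label{lem-ext}
\begin{itemize}
\item[(a)] If $C$ is a liaison extension of $C_1$ by $C_2$, then
\[
H_C = t^{f_2}H_{C_1} + t^{f_1}H_{C_2} + (1-t^{f_1})(1-t^{f_2})H_X.
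\]
In particular, $\deg C = \deg C_1+\deg C_2+f_1f_2\deg X$.
\item[(b)] In this case there is an exact sequence $0 \to N_2 \to N \to N_1 \to 0$ of $\cN$-type modules of $C_2$, $C$ and $C_1$.
\item[(c)] Conversely, if $N_i$ is an $\cN$-type module of $C_i$ and $0 \to N_2 \to N \to N_1 \to 0$ is exact, then $N$ is an $\cN$-type module of a liaison extension of $C_1$ by $C_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is read off from the two sequences.

For (b), write $I_{C_1}(-f_2)=N_1/L_1$ and $I_{C_2}(-f_1)=N_2/L_2$. By hypothesis the class of $N_2$ lifts to $\Ext^1(G,L_2)$. The corresponding extension $G'$ of $G$ maps onto $I_{C_1}(-f_2)$ with kernel $N_2$. Let $N$ be the fibered product of $G'$ and $N_1$ over $I_{C_1}(-f_2)$. It is an extension of $N_1$ by $N_2$, so $\Ext^1(N,S)=0$, and it maps onto $I_C$ with free kernel.

For (c), let $L_i$ be the kernel of the map from $N_i$ to a twist of $I_{C_i}$. Lift $L_1$ to $N$ and put $G=N/(L_1\oplus L_2)$. This gives \eqref{eq-G1} up to twist. The condition on $\Ext^1$ holds because $\Hom(L_2,S)$ maps onto $\Ext^1(N_2/L_2,S)$. A general element of $G$ of large degree gives \eqref{eq-G2}, by \cite[Example 1.7, Lemma 1.8]{H}, and $C$ is locally Cohen-Macaulay by the depth lemma.
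\end{proof}

\begin{remark}
For curves in $\PP^3$, the $\cN$-type modules are the second syzygies of the Rao modules, up to free summands. By (c) and the horseshoe lemma, every extension of two Rao modules then occurs as \eqref{eq-rao}, up to shift. This is the behavior requested in \cite[Remark 5.9]{HMN}.
\end{remark}

\section{Properties of liaison extension on quadrics}

Let $X \subset \PP^n$ be a normal quadric, defined by a form $q$ of rank $\rho \geq 3$. A {\em linear space} will mean one of codimension two in $X$.

\begin{theorem} \label{thm-gen}
Let $C$ be any subscheme of $X$. Its even Gorenstein liaison class consists exactly of the subschemes obtained from $C$ by successive liaison extensions with linear spaces and CI-biliaisons.
\end{theorem}

We will use two results of Casanellas, Drozd and Hartshorne. In both, $P$ and $P_i$ denote orientable maximal Cohen-Macaulay (MCM) modules of rank two; {\em orientable} means that the first Chern class in $\operatorname{Cl}(S)$ vanishes.

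\begin{itemize}
\item[(G1)] If $C_1$ and $C_2$ are directly G-linked to the same subscheme, they have $\cN$-type modules in exact sequences $0 \to P_i\oplus L \to N_i \to K \to 0$, with $L$ free and with the same module $K$, where $\Ext^1(K,S)=0$ \cite[Proposition 3.2]{CDH}.
\item[(G2)] If $0 \to P \to N \to N' \to 0$ is exact and $N,N'$ are $\cN$-type modules of $C,C'$, then $C$ and $C'$ are evenly G-linked \cite[Proposition 3.4]{CDH}.
\end{itemize}

A linear space $\Lambda$ has a resolution $0 \to S(-1) \to P_\Lambda \to I_\Lambda \to 0$ with $P_\Lambda$ an MCM module \cite[Proposition 2.9]{CDH}. Let $\fP$ be the set of twists of the modules $P_\Lambda$. Let $\fT$ be the class of modules which, after adding a free summand, have a finite filtration whose factors are free or in $\fP$.

\begin{lemma} \label{lem-filt}
The set $\fP$ is closed under syzygies and cosyzygies. Every orientable MCM module of rank two lies in $\fT$, and so does its cosyzygy.
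\end{lemma}

\begin{proof}
Call an MCM module {\em linear} if it is generated in one degree and has a linear presentation over the polynomial ring. The module $P_\Lambda$ has four generators of degree one and Hilbert series $4t/(1-t)^n$, so it is linear. Conversely, let $P$ be linear and orientable of rank two, generated in degree one. Its quotient by a general generator is a twisted ideal of a subscheme, and the Hilbert series shows that this is a linear space. Thus $\fP$ consists of the orientable linear modules of rank two, which proves the first claim. By the horseshoe lemma $\fT$ is closed under syzygies and cosyzygies. It is closed under extensions as well, so it is a triangulated subcategory of the stable category of graded MCM modules.

An MCM module without free summand comes from a matrix factorization $L_0(-2) \to L_1 \to L_0$ of $q$ with no unit entries. If $d$ is the initial degree of $L_0$, then the generators of $L_0$ of degree $d$ and those of $L_1$ of degree $d+1$ span a linear subfactorization. By induction the module has a filtration with linear factors. Linear factorizations are the $\mathbb{Z}/2$-graded modules over the Clifford algebra of $q$ \cite{BEH}. The radical of $q$ generates a nilpotent ideal, so the simple ones give the spinor modules of a non-degenerate form in $\rho$ variables, extended to $S$. These have rank $2^{\lfloor(\rho-3)/2\rfloor}$. Hence every MCM module is filtered by free modules and twisted spinor modules.

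If $\rho\geq 7$, it follows that MCM modules of rank two are free. If $\rho=5,6$, then $S$ is factorial, the spinor modules lie in $\fP$, and all MCM modules lie in $\fT$.

If $\rho=3,4$, the spinor modules are the ideals $I_D,I_E$ of two linear divisors which add up to a hyperplane section, and $I_D\oplus I_E\in\fP$. So every object of the stable category is a direct summand of an object of $\fT$. For such a subcategory, membership depends only on the class in $K_0$, by Thomason's theorem \cite[Theorem 2.1]{T}. The syzygies of $I_D,I_E$ are $I_E(-1),I_D(-1)$, so every class has the form $m[I_D]+m'[I_E]$. For an orientable module we have $m=m'$ if $\rho=4$, while $m+m'$ is even and $I_D\cong I_E$ if $\rho=3$. In both cases the class is a multiple of $[I_D\oplus I_E]$, and the module lies in $\fT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gen}]
A liaison extension of $C$ by $\Lambda$ is evenly G-linked to $C$, by Lemma \ref{lem-ext}(b) and (G2). An extension of $\Lambda$ by $C$ gives $0\to N_C\to N\to P\to 0$ with $P\in\fP$. Pulling back along a minimal free cover $L\to P$ gives $0\to P'\to N_C\oplus L\to N\to 0$ with $P'\in\fP$, and (G2) applies again.

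For the converse it suffices to pass from $C_1$ to $C_2$ in (G1). Choose $0\to P_1\oplus L\to L'\to B\to 0$ with $L'$ free and $B$ the cosyzygy of $P_1$. Since $\Ext^1(K,L')=0$, pushing out gives the first of the two sequences
\begin{gather*}
0\to N_1\to K\oplus L'\to B\to 0,\\
0\to P_2\oplus L\to N_2\oplus L'\to K\oplus L'\to 0 .
\end{gather*}
By Lemma \ref{lem-filt}, $B$ and $P_2\oplus L$ lie in $\fT$. Hence, up to free summands, we can pass from $N_1$ to $K$ by successive extensions with quotient in $\fP$, and from $K$ to $N_2$ by successive extensions with kernel in $\fP$. (The free factors of the filtrations split off.) Lemma \ref{lem-ext}(c) realizes each step by a liaison extension with a linear space. The last subscheme is in the CI-biliaison class of $C_2$, by Rao's theorem.
\end{proof}

\section{Curves with a given Rao module} \label{sec-types}

The extensions used above have uncontrolled degrees. To find ascending ones we have to know which curves exist. In this section $X\subset\PP^4$ is the non-singular quadric.

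Let $\cS$ be the spinor bundle with $c_1=-1$. It is stable of rank two, $\cS^\vee=\cS(1)$ is globally generated, and there are exact sequences
\[
0\to\cS\to\cO^4\to\cS(1)\to0,\qquad 0\to\cO(-1)\to\cS\to\cI_\Lambda\to0 .
\]
In the second, any non-zero section of $\cS(1)$ may be used, and $\Lambda$ is a line. Every ACM bundle $\cA$ is a sum of bundles $\cO(-n)$ and $\cS(-n)$ \cite{BEH}. We give these the {\em levels} $n$ and $n+\frac12$, and write $\cA_{\leq i}$ for the sum of the summands of level at most $i$. By stability there are no non-zero maps from a lower to a higher level. For an integer $n$, the subsheaf $\cA_{\leq n}$ is the one generated by $H^0(\cA(n))$, and we define $\cF_{\leq n}$ in this way for any sheaf $\cF$.

A map from a bundle to a torsion-free sheaf is {\em good} if it is injective with torsion-free cokernel. Equivalently, it is injective on fibers outside a set of codimension two. This is an open condition.

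Fix a graded $S$-module $M\neq0$ of finite length and a free presentation $L_1\to L_0$ of $M$. The sheafified kernel is a bundle $\cN$, say of rank $r$, with $H^1_*(\cN)=M$ and $H^2_*(\cN)=0$. The following use of $\cN$ goes back to Rao; compare \cite{CH} and \cite{MR}.

\begin{lemma} \label{lem-res}
A curve $C$ satisfies $M(C)(h)\cong M$ if and only if it has a resolution
\begin{equation} \label{eq-res}
0\to\cA\to\cN\oplus\cL\to\cI_C(h)\to0
\end{equation}
with $\cA$ an ACM bundle and $\cL$ dissoci\'e. Every good map $\cA\to\cN\oplus\cL$ with cokernel of rank one defines such a curve.
\end{lemma}

\begin{proof}
Lift $L_0\to M(C)(h)$ to $H^0_*(\cO_C)(h)$, and lift the resulting map $L_1\to(S/I_C)(h)$ to $S(h)$. This gives a map $\cN\to\cI_C(h)$ that is bijective on $H^1_*$. Add $\cL$ to make it surjective on $H^0_*$. The kernel is a bundle with $H^1_*=H^2_*=0$. Conversely, the cokernel of a good map as stated is a twisted ideal sheaf of local projective dimension at most one, and its $H^1_*$ is $M\neq 0$.
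\end{proof}

The {\em type} of \eqref{eq-res} is the sequence $\tau=(x_n,s_n)_{n\in\mathbb{Z}}$, where
\[
x_n=\rk\cA_{\leq n}-\rk\cL_{\leq n}
\]
and $s_n$ is the multiplicity of $\cS(-n)$ in $\cA$. Any sequence with $s_n\geq0$ that equals $(0,0)$ for $n\ll0$ and $(r-1,0)$ for $n\gg0$ determines a pair $(\cA,\cL)$, up to a common dissoci\'e summand. We call it {\em admissible} if it comes from a curve. Any two curves of the same type belong to one flat family, parametrized by the good maps in a vector space $\Hom(\cA,\cN\oplus\cL)$. So the curves of an admissible type form an irreducible family with constant cohomology and Rao module.

For a closed point $p$, let $V$ be the fiber $\cS(p)$, and trivialize $\cO(1)$ at $p$. Let $U_n\subseteq\cN(p)$ and $W_n\subseteq\Hom(V,\cN(p))$ be the spaces of values at $p$ of the maps $\cO(-n)\to\cN$ and $\cS(-n)\to\cN$. Global generation gives
\[
\Hom(V,U_n)\subseteq W_n\subseteq\Hom(V,U_{n+1}).
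\]
If $\ell\neq\ell'$ are one-dimensional subspaces of $V$, then $U_n\subseteq W_n\ell\cap W_n\ell'$, and the span $W_nV$ of all images equals $W_n\ell+W_n\ell'$. Put
\begin{align*}
a_n(p)&=\dim U_n, & b_n(p)&=\min_\ell\dim W_n\ell,\\
c_n(p)&=\dim W_nV, & g_n(p)&=\max_\ell\dim W_n\ell .
\end{align*}
Then $2g_n(p)\geq a_n(p)+c_n(p)$. If equality holds, then
\begin{equation} \label{eq-bal}
b_n(p)=g_n(p),\qquad W_nV/U_n=W_n\ell/U_n\oplus W_n\ell'/U_n\quad(\ell\neq\ell').
\end{equation}
We write $a_n,b_n,c_n,g_n$ for the values at a general point.

Let $\cU_n$ be the saturation of $\cN_{\leq n}$ in $\cN$. Let $w_n$ be the dimension of the image of $\Hom(\cS(-n),\cN)$ in $\Hom(\cS(-n),\cN/\cU_n)$. Set
\[
\varepsilon_n=\begin{cases}1&\text{if }2g_n=a_n+c_n\text{ and }w_n>g_n-a_n,\\0&\text{otherwise.}\end{cases}
\]
Let $\alpha_n,\beta_n,\gamma_n$ be the largest integers such that, for all $p$ outside a set of codimension two,
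\begin{gather*}
\alpha_n\leq\min\{a_n-1,\,a_n(p)\},\qquad
\beta_n\leq\min\{b_n-1-\varepsilon_n,\,b_n(p)\},\\
\gamma_n\leq\min\{c_n-1,\,c_n(p)\}.
\end{gather*}
They define the region
\[
R_n=\{(x,s)\in\mathbb{Z}^2 \mid s\geq0,\ x\leq\alpha_n,\ x+s\leq\beta_n,\ x+2s\leq\gamma_n\}.
\]

Finally, let $e$ be the largest integer such that $\cN_{\leq e}$ is an ACM bundle, possibly zero, and is saturated in $\cN$. It exists because $M\neq0$, and every $n\leq e$ has the same property. For $n\leq e$, let $\sigma_n$ be the largest $s$ such that the inclusion of $\cN_{\leq n}$ extends to a good map $\cN_{\leq n}\oplus\cS(-n)^s\to\cN$. Every map $\cS(-n)\to\cN$ lands in $\cN_{\leq n+1}$. So if $n<e$, then $\sigma_n$ is the multiplicity of $\cS(-n)$ in $\cN_{\leq e}$, and $c_n=a_n+2\sigma_n$.

For dissoci\'e $\cA$, criteria like the following are due to Martin-Deschamps and Perrin \cite{MP} and Chang \cite{Ch}. The spinor summands account for $\beta_n$, $\gamma_n$ and $\varepsilon_n$.

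\begin{proposition} \label{prop-types}
A type is admissible if and only if there is an integer $\nu\leq e$ such that
\begin{itemize}
\item[(a)] $(x_n,s_n)=(a_n,\sigma_n)$ for $n<\nu$;
\item[(b)] $x_\nu=a_\nu$ and $s_\nu\leq\sigma_\nu$;
\item[(c)] $(x_n,s_n)\in R_n$ for $n>\nu$.
\end{itemize}
\end{proposition}

\begin{proof}
Replacing $\cN$ by $\cN\oplus\cL$ adds $\rk\cL_{\leq n}$ to $x_n,a_n(p),b_n(p),c_n(p),g_n(p)$, and leaves $w_n,\varepsilon_n,e,\sigma_n$ unchanged. So we may assume $\cL=0$.

\smallskip
\noindent{\em Necessity.} Let $\cA\subset\cN$ be good, so that every $\cA_{\leq i}$ is saturated. Let $\nu$ be the largest integer with $x_\nu=a_\nu$. Then $\cA_{\leq\nu}=\cN_{\leq\nu}$, which gives $\nu\leq e$, (a) and (b).

Fix $n>\nu$ and drop it from the notation. Outside a set of codimension two we have inclusions
\[
\cA_{\leq n}(p)\subseteq U,\qquad \cA_{\leq n}(p)\oplus\ell^s\subseteq W\ell,\qquad \cA_{\leq n+1/2}(p)\subseteq WV .
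\]
Thus $x\leq a(p)$, $x+s\leq b(p)$ and $x+2s\leq c(p)$. For general $p$,
\begin{equation} \label{eq-not}
U\not\subseteq\cA_{\leq n+1/2}(p).
\end{equation}
Otherwise $\cN_{\leq n}$ would lie in the saturated subsheaf $\cA_{\leq n+1/2}$, hence in $\cA_{\leq n}$, contrary to $n>\nu$. So all three inclusions are strict at a general point.

It remains to exclude the case $\varepsilon=1$, $x+s=b-1$. Here $2b=a+c$, so $x=a-1$, $x+2s=c-1$ and $s=g-a$. Consider the induced map
\[
\bar\varphi=(\varphi_1,\dots,\varphi_s):\cS(-n)^s\to\cN/\cU_n .
\]
At a general point it maps $V^s$ onto $WV/U$, by \eqref{eq-not}, and hence bijectively. At a point of codimension one, its kernel on the fiber has dimension at most $a-x=1$.

Since $w>s$, some map $\cS(-n)\to\cN$ induces a map $\psi$ to $\cN/\cU_n$ outside the $k$-span of the $\varphi_i$. Write $\psi=\sum\varphi_i\lambda_i$ with rational endomorphisms $\lambda_i$ of $\cS$. At a general point $W\ell/U=\bar\varphi(\ell^s)$ for every $\ell$, by \eqref{eq-bal}. So the $\lambda_i$ preserve every $\ell$, and are rational functions. They are not all constant, so one has a pole along a prime divisor $Y$. Clearing the pole of highest order gives a non-trivial relation $\sum\mu_i\varphi_i=0$ on the fiber at the generic point of $Y$. The kernel of $\bar\varphi$ there has dimension at least two, a contradiction.

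\smallskip
\noindent{\em Sufficiency.} Put $T=\Hom(\cA,\cN)$. For each level $i$, let $Z_i\subseteq X\times T$ be the constructible set of pairs $(p,\varphi)$ such that $\varphi(p)$ kills a vector $v\in\cA_{\leq i}(p)\setminus\cA_{\leq i-1/2}(p)$. We must show that the general fiber of $Z_i\to T$ has codimension at least two in $X$.

For $i\leq\nu+\frac12$ this holds because $\cA_{\leq\nu+1/2}\cong\cN_{\leq\nu}\oplus\cS(-\nu)^{s_\nu}$ has a good map to $\cN$. Let $i=n$ or $n+\frac12$, with $n>\nu$. It suffices to prove two statements about the fibers $Z_i(p)\subseteq T$:
\begin{enumerate}
\item for $p$ outside a set of codimension two, $Z_i(p)$ has codimension $\geq1$;
\item for general $p$, it has codimension $\geq2$ away from a proper closed subset $T'\subset T$ that is independent of $p$.
\end{enumerate}

We count, for each $v$, the linear conditions $\varphi(p)v=0$, and subtract the number of parameters of $v$ up to scalars. If $i=n$, there are $a(p)$ conditions and $x-1$ parameters. If $i=n+\frac12$, consider the top component of $v$ in $V\otimes k^s$. If this tensor has rank two, there are $c(p)$ conditions and $x+2s-1$ parameters. If it lies in $\ell\otimes k^s$, there are $\dim W\ell$ conditions, and $x+s-1$ parameters for each $\ell$. Moreover $\dim W\ell=g(p)$ for all but finitely many $\ell$. So the codimension of $Z_i(p)$ is at least the minimum of
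\[
a(p)-x+1,\quad c(p)-x-2s+1,\quad b(p)-x-s+1,\quad g(p)-x-s .
\]
By (c), the first three numbers are large enough for (1) and (2). The last occurs only for $i=n+\frac12$, and twice this number is
\[
\bigl(a(p)-x\bigr)+\bigl(c(p)-x-2s\bigr)+\bigl(2g(p)-a(p)-c(p)\bigr).
\]
It is large enough unless the three summands are $0,0,0$ in (1), or $1,1,0$ in (2). In both cases \eqref{eq-bal} holds and $s=g(p)-a(p)$.

In the first case, $s$ general elements of $W$ map $\ell^s$ onto $W\ell/U$ and $\ell'^s$ onto $W\ell'/U$, for two fixed subspaces $\ell\neq\ell'$. Then $V^s\to\cN(p)/U$ is injective, so $\varphi\notin Z_i(p)$. This proves (1).

In the second case $x+s=b-1$, so $\varepsilon=0$ and $w\leq s$. Let $T'$ be the set of those $\varphi$ whose $s$ components $\cS(-n)\to\cN/\cU_n$ fail to span the space that defines $w$. For $\varphi\notin T'$ the map $V^s\to WV/U$ is surjective, hence bijective. So $Z_i(p)\subseteq T'$, which proves (2).
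\end{proof}

\section{Curves on quadric threefolds in $\PP^4$ -- the Lazarsfeld-Rao structure}

\noindent{\bf The non-singular quadric}
\smallskip

We keep the notation of section \ref{sec-types}. We say that a curve {\em ascends from} a family of curves if it is obtained from a member of the family by ascending liaison extensions with lines and ascending elementary CI-biliaisons, followed by one deformation with constant cohomology and Rao module. Put
\[
j=\gamma_e-(a_e+2\sigma_e-1).
\]
We call $M$ {\em exceptional} if $j\geq2$ and $\beta_e<a_e+\sigma_e$.

\begin{theorem} \label{thm-main}
Let $\fC$ be the even Gorenstein liaison class of curves with Rao module $M\neq0$ on the non-singular quadric threefold.
\begin{itemize}
\item[(a)] The curves of minimal degree in $\fC$ form an irreducible family $\fC_1$ with constant cohomology. Their Rao module has the leftmost shift in $\fC$.
\item[(b)] If $M$ is not exceptional, every curve in $\fC$ ascends from $\fC_1$.
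\item[(c)] If $M$ is exceptional, every curve in $\fC$ ascends from $\fC_1\cup\fC_2$, where $\fC_2$ is a second irreducible family, with Rao module one step further to the right. No curve of $\fC_2$ ascends from $\fC_1$, even if ascending liaison extensions with arbitrary ACM curves are allowed.
\item[(d)] Exceptional modules exist. But $M$ is not exceptional if some curve in $\fC_1$ is integral or lies in a hyperplane.
\end{itemize}
\end{theorem}

We prepare the proof with four lemmas and an example. Consider three {\em moves} on types, each changing a single pair $(x_n,s_n)$:
\[
\begin{array}{lll}
\text{(I)}&(x,s)\mapsto(x-1,s),&\cO(-n)\leadsto\cO(-n-1);\\
\text{(II)}&(x,s)\mapsto(x+1,s-1),&\cS(-n)\leadsto\cO(-n)\oplus\cO(-n-1);\\
\text{(III)}&(x,s)\mapsto(x-2,s+1),&\cO(-n)^2\leadsto\cS(-n).
\end{array}
\]
For $\cL$ large, a move replaces $\cA=\cB\oplus\cP$ by $\cA'=\cB\oplus\cP'$, with $\cP\leadsto\cP'$ as in the last column. It raises $h$ by $1$, $0$, $1$, respectively. For a curve $C$ we put $p_C(t)=(1-t)^2H_C(t)$, so that $p_C(1)=\deg C$.

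\begin{lemma} \label{lem-move}
Consider a move between admissible types, and a dense open set $\Omega$ of good maps $\cA\to\cN\oplus\cL$. The curve $C'$ of a general map $\cA'\to\cN\oplus\cL$ is obtained from a curve $C$ of $\Omega$ as follows:
\begin{itemize}
\item[(I)] by an elementary CI-biliaison of height one on a hypersurface section of degree $n+h+1$;
\item[(II)] by a liaison extension of $C$ by a line, of degrees $(n+h,0)$;
\item[(III)] by a liaison extension of a line by $C$, of degrees $(1,n+h)$, where $n+h\geq0$.
\end{itemize}
In the last two cases the extension is followed by elementary CI-biliaisons of height zero. In all cases $\deg C'>\deg C$.
\end{lemma}

\begin{proof}
A general map $\cB\oplus\cP\oplus\cP'\to\cN\oplus\cL$ restricts to a member of $\Omega$ on $\cA$, and to a general, hence good, map on $\cA'$. Let $\cF$ be the cokernel of $\cB$. We get good maps $\pi:\cP\to\cF$ and $\pi':\cP'\to\cF$ with cokernels $\cI_C(h)$ and $\cI_{C'}(h')$.

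We recall two facts from \cite[Propositions 2.5 and 2.9]{H}. Two curves defined by good maps from line bundles to one sheaf of rank two differ by an elementary biliaison. Two curves defined by good maps from one dissoci\'e sheaf to one sheaf differ by elementary biliaisons of height zero. The first fact is case (I).

(II) Let $\cF'=\cF/\pi'(\cO(-n))$, a torsion-free sheaf of rank two. Since $\pi$ is good, $\cS(-n)\to\cF'$ is non-zero on the fiber at each point of codimension one. It is also injective. For otherwise $\pi'(\cO(-n))$ would lie in the saturated subsheaf $\pi(\cS(-n))$, whereas $H^0(\cS)=0$. As $\cS(1)$ is globally generated, a general $\iota:\cO(-n-1)\to\cS(-n)$ therefore induces a good map to $\cF'$ \cite[Proposition 2.6]{H}. It defines a curve $C''$ that differs from $C'$ by a biliaison of height zero. The sheaf $\cG=\cF/\pi\iota(\cO(-n-1))$ fits into
\begin{gather*}
0\to\cI_\Lambda(-n)\to\cG\to\cI_C(h)\to0,\\
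0\to\cO(-n)\to\cG\to\cI_{C''}(h)\to0 .
\end{gather*}
The maps $\cF\to\cG\to\cI_C(h)$ are bijective on $H^1_*$, so \eqref{eq-rao} is exact.

(III) The map $\psi:\cS(-n)\to\cI_C(h)$ induced by $\pi'$ is non-zero, since otherwise the saturated images of $\pi$ and $\pi'$ would coincide. Hence $n+h\geq0$. Choose general maps $\xi_1,\xi_2,\xi_3:\cS(-n)\to\cO(-n)$. The cokernel of $(\xi_1,\xi_2,\xi_3)$ is $\cI_\Lambda(1-n)$ for a line $\Lambda$. Pushing out along $\psi$ gives
\[
0\to\cI_C(h)\to\cG\to\cI_\Lambda(1-n)\to0,
\]
which is exact on $H^0_*$. Here $\cG=(\cI_C(h)\oplus\cO(-n)^3)/\cS(-n)$.

The map $(\psi,\xi_1,\xi_2)$ is good. Indeed, failure of injectivity at $p\notin C$ has codimension at least two in the space of pairs $(\xi_1,\xi_2)$ if $\psi(p)\neq0$, and codimension one if $\psi(p)=0$. So the third summand $\cO(-n)\to\cG$ has a cokernel $\cI_{C''}(h+1)$, and $C''$ is a liaison extension as claimed. Finally, consider the cokernel of
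\[
(\pi',\xi_1,\xi_2):\cS(-n)\to\cF\oplus\cO(-n)^2 .
\]
It receives two good maps from $\cO(-n)^2$, namely $\pi$ and the inclusion of the second summand. They define $C''$ and $C'$, so these curves differ by biliaisons of height zero.

The claim about degrees follows from Lemma \ref{lem-ext}(a).
\end{proof}

Call an admissible type a {\em source} if it does not arise by a move from an admissible type. Since moves raise the degree, every admissible type is reached from a source through admissible types.

Let $v_n$ be the point of $R_n$ on the line $x+2s=\gamma_n$ with the smallest $s$. Let $\tau_1$ be the type equal to $(a_n,\sigma_n)$ for $n\leq e$ and to $v_n$ for $n>e$. Let $\tau_2$ agree with $\tau_1$, except that it equals $v_e$ at $n=e$. Both are admissible by Proposition \ref{prop-types}.

\begin{lemma} \label{lem-source}
Every source is $\tau_1$ or $\tau_2$. If $M$ is not exceptional, there is only one source. If $M$ is exceptional, the points $(a_e-1-i,\sigma_e+i)$, $0\leq i\leq j$, lie in $R_e$, and the last of them is $v_e$.
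\end{lemma}

\begin{proof}
We first show that
\begin{equation} \label{eq-inR}
(a_n-1,s)\in R_n\qquad\text{for }n\leq e\text{ and }0\leq s\leq\sigma_n .
\end{equation}
A good map $\cN_{\leq n}\oplus\cS(-n)^s\to\cN$ shows that $a_n(p)\geq a_n$, $b_n(p)\geq a_n+s$ and $c_n(p)\geq a_n+2s$ outside codimension two. So \eqref{eq-inR} could fail only if $\varepsilon_n=1$ and $b_n=a_n+s$. But then $c_n=a_n+2s$, so every map $\cS(-n)\to\cN$ lands in the image of the good map. This gives $w_n=s=g_n-a_n$, contradicting $\varepsilon_n=1$.

Now take a source, with $\nu$ as in Proposition \ref{prop-types}, and let $n>\nu$. If $x_n+2s_n<\gamma_n$, then $(x_n-1,s_n+1)\in R_n$, and the type arises by (II). If $x_n+2s_n=\gamma_n$ but $(x_n,s_n)\neq v_n$, then $(x_n+2,s_n-1)\in R_n$, and it arises by (III). Hence $(x_n,s_n)=v_n$.

If $s_\nu<\sigma_\nu$, then $(a_\nu-1,s_\nu+1)\in R_\nu$ by \eqref{eq-inR}. The type would then arise by (II) from an admissible type with parameter $\nu-1$. Hence $s_\nu=\sigma_\nu$.

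If $n=\nu+1<e$, then $c_n=a_n+2\sigma_n$, so $v_n=(a_n-1,\sigma_n)$ by \eqref{eq-inR}. The type would then arise by (I) from one with parameter $\nu+1$. Hence $\nu$ is $e$ or $e-1$, and the source is $\tau_1$ or $\tau_2$.

Write $a=a_e$ and $\sigma=\sigma_e$. By \eqref{eq-inR} we have $j\geq0$, and $(a-1-i,\sigma+i)\in R_e$ for $0\leq i\leq j$. The last of these points is $v_e$ unless $(a+1-j,\sigma+j-1)\in R_e$. That is impossible if $j\leq1$ or $\beta_e<a+\sigma$. So if $j=0$ or $j=1$, then $\tau_2$ arises from $\tau_1$ by (I) or (III). If $j\geq2$ and $\beta_e\geq a+\sigma$, then $(a-1,\sigma+1)\in R_e$, and $\tau_1$ arises by (II). The remaining case is the exceptional one.
\end{proof}

\begin{lemma} \label{lem-exc}
Let $M$ be exceptional, and let $C_1,C_2$ be curves of types $\tau_1,\tau_2$, with twists $h_1,h_2$ in \eqref{eq-res}. Put $d=e+h_1+1$. Then $h_2=h_1+1$,
\begin{equation} \label{eq-p}
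p_{C_2}-t\,p_{C_1}=1+2t+\dots+2t^{d-1}+(1-j)t^d,
\end{equation}
and $j<2d$. In particular, $d\geq2$ and $\deg C_2>\deg C_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-source}, one move (I) applied to $\tau_1$ at $n=e$ gives the same type as $j$ moves (II) applied to $\tau_2$. So $h_2=h_1+1$. By Lemmas \ref{lem-move} and \ref{lem-ext}(a),
\[
t\,p_{C_1}+(1+t)(1+t+\dots+t^{d-1})=p_{C_2}+jt^d,
\]
which is \eqref{eq-p}. Thus $\deg C_2-\deg C_1=2d-j$.

To bound $j$, take the resolution of $C_1$ and absorb $\cL$ into $\cN$. The torsion-free sheaf $\cG=\cN/\cA_{\leq e+1/2}$ fits into
\begin{equation} \label{eq-quot}
0\to\cA'\to\cG\to\cI_{C_1}(h_1)\to0,
\end{equation}
where all summands of $\cA'$ have level $\geq e+1$. Let $\cJ\subseteq\cG$ be the sum of the images of all maps $\cS(-e)\to\cN$, and let $\bar\cJ$ be its saturation. Its rank is $m=c_e-a_e-2\sigma_e\geq j$.

The sheaf $\cJ(e+1)$ is a quotient of a sum of copies of $\cS(1)$, so it has $c_1\geq m/2$. On the other hand, every subsheaf of $\cA'(e+1)$ has $c_1\leq0$. Hence the map $\bar\cJ(e+1)\to\cO(d)$ is non-zero, and
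\[
j/2\leq m/2\leq c_1(\cJ(e+1))\leq c_1(\bar\cJ(e+1))\leq d .
\]
Suppose that equality holds throughout. Then $\cJ$ is a torsion-free quotient of a sum of copies of $\cS(-e)$, of the same slope. By stability, $m/2$ of these copies map isomorphically onto $\cJ$. Moreover $\bar\cJ$ agrees with the bundle $\cJ$ in codimension one, so $\bar\cJ=\cJ$. We obtain a good map $\cN_{\leq e}\oplus\cS(-e)^{\sigma_e+m/2}\to\cN$, contradicting the definition of $\sigma_e$.
\end{proof}

\begin{lemma} \label{lem-int}
If $M$ is exceptional, a curve $C_1$ of type $\tau_1$ is neither integral nor contained in a hyperplane.
\end{lemma}

\begin{proof}
We keep the notation of the last proof. Since $\cA_{\leq e}=\cN_{\leq e}$, we have $H^0(\cI_{C_1}(d-1))=0$. As $d\geq2$, the curve lies in no hyperplane.

Let $\overline W$ be the image of $\Hom(\cS(-e),\cN)$ in $\Hom(\cS(-e),\cG)$. By \eqref{eq-quot} it embeds in $H^0(\cI_{C_1}\otimes\cS(d))$. Outside codimension two we have $b_e(p)\geq a_e+\sigma_e$, while $\beta_e=a_e+\sigma_e-1$. Hence $b_e=a_e+\sigma_e+\varepsilon_e$.

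If $\varepsilon_e=0$, then at a general point all elements of $\overline W$ kill a common $\ell\subset V$, and so $\dim\overline W\geq m\geq2$. If $\varepsilon_e=1$, then $m=2$ and $\dim\overline W=w_e-\sigma_e\geq2$. In this case, by \eqref{eq-bal}, each $\overline W\ell$ is one-dimensional at a general point, and a general element of $\overline W$ is injective there. All other elements are then scalar multiples of it at that point.

In both cases the sections in $\overline W$ lie in an invertible subsheaf $\cO(f)\subset\cS(d)$, and $1\leq f\leq d-1$. Thus a non-zero product $F\theta$ vanishes on $C_1$, where $F$ is a form of degree $f$ and $\theta\in H^0(\cS(d-f))$. If $C_1$ were integral, $F$ or $\theta$ would vanish on it. Then $F$, or the image of $\theta$ under a general map $\cS\to\cO$, would be a non-zero form of degree less than $d$ in $I_{C_1}$.
\end{proof}

\begin{example} \label{ex-exc}
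For each $m\geq2$ we construct an exceptional module with $j=m$. Let $\iota:\cO(-1)\to\cS$ vanish on the line $\Lambda$, and let $z,w$ be linear forms with no common zero on $\Lambda$. Define $\cR$ by
\[
0\to\cO(-1)^m\to\cS^m\oplus\cO^{m+1}\to\cR\to0,
\]
using $\iota^{\oplus m}$ and the $(m+1)\times m$ matrix with $z$ on the diagonal and $w$ below it. The map is injective on every fiber, so $\cR$ is a bundle of rank $2m+1$. It is not ACM: otherwise the sequence would split, but its middle term has no non-zero map to $\cO(-1)$. There is also an exact sequence
\[
0\to\cO^{m+1}\to\cR\to\cI_\Lambda^{\oplus m}\to0 .
\]

The reflexive module $H^0_*(\cR)$ is the kernel of a map of free modules $L_1'\to L_0$. We may assume that a summand $S$ of $L_0$ receives the zero map. Let $L_1''$ be free, generated in degrees $\geq2$, and mapping onto the part of $L_0$ in degrees $\geq2$. The cokernel $M$ of $L_1'\oplus L_1''\to L_0$ is non-zero of finite length. The corresponding bundle $\cN$ contains $\cR$ as a saturated subsheaf, with the same sections in degrees $\leq1$.

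Thus $\cN_{\leq0}=\cO^{m+1}$ and $\cN_{\leq1}=\cR$, so $e=0$ and $a_0=m+1$. The maps $\cS\to\cN$ land in $\cR$ and generate it, so $\gamma_0=2m$. Since $\Hom(\cS,\cI_\Lambda)=k$, they all send $\iota(\cO(-1))$ into $\cO^{m+1}$. Hence $b_0=a_0$, which forces $\sigma_0=0$ and $\beta_0<a_0$. Therefore $j=m$, and $M$ is exceptional.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-res} and \cite[Theorem 6.2]{CDH}, the class $\fC$ consists of the curves of all admissible types. Given $C\in\fC$, choose a chain of moves from a source to a type of $C$, and take $\cL$ large enough for $C$ and for the whole chain. By repeated use of Lemma \ref{lem-move}, the curve of a general map of the last type is obtained from a curve of the source type by ascending extensions with lines and ascending biliaisons. It deforms to $C$ through good maps.

If $M$ is not exceptional, the source is unique. Moves raise the degree and do not lower $h$, so (a) and (b) follow.

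If $M$ is exceptional, let $\fC_i$ be the family of curves of type $\tau_i$. Then Lemmas \ref{lem-source} and \ref{lem-exc} give (a) and the first claim of (c). For the second, suppose that $C'$ arises from $C$ by an ascending liaison extension with an ACM curve $Z$, and that the Rao module moves $f$ steps to the right. The coefficients of $p_Z$ are non-negative. By \eqref{eq-rao} and Lemma \ref{lem-ext}(a), so are those of $p_{C'}-t^fp_C$. The same holds for ascending biliaisons and for deformations with constant cohomology, and hence for any composition of these operations. From $\fC_1$ to $\fC_2$ the total shift is one, but \eqref{eq-p} has the negative coefficient $1-j$.

Part (d) is Example \ref{ex-exc} and Lemma \ref{lem-int}.
\end{proof}

\begin{example}
Let $M=k$. In \cite[Example 5.5]{HMN} this class is shown not to be connected by CI-biliaisons and liaison additions with ACM curves. Its minimal degree is two, attained by a pair of skew lines, which spans a hyperplane. So $k$ is not exceptional, and every curve with Rao module $k$, in any degree, ascends from the family of pairs of skew lines.
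\end{example}

\medskip
\noindent{\bf The quadric with one double point}
\smallskip

Now let $X$ be defined by $xy=zw$ in $\PP^4$, with coordinates $x,y,z,w,u$. It carries infinitely many classes of ACM curves without descending Gorenstein biliaisons, and generating its ACM curves by liaison addition requires plane curves of all degrees \cite[Example 5.6, Remark 5.7]{HMN}. With liaison extension, lines suffice. The proof follows the pattern of \cite[Lemmas 5.2 and 5.3]{HMN}, and on the way it confirms the suggestion made there that liaison additions with plane curves would be enough.

\begin{theorem} \label{thm-node}
Each CI-biliaison class of non-licci ACM curves on $X$ has a minimal curve that is either a line, or an ascending liaison extension with a line of a minimal non-licci ACM curve of lower degree. Hence every non-licci ACM curve on $X$ is obtained from a line by ascending liaison extensions with lines and ascending elementary CI-biliaisons.
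\end{theorem}

\begin{proof}
Let $I_D=(x,z)$ and $I_E=(y,z)$ be the ideals of planes in the two rulings. Up to twist, the non-free indecomposable MCM modules are $I_D$, $I_E$, the non-split extensions
\begin{equation} \label{eq-P}
0\to I_D\to P\to I_E(1-\delta)\to0,\qquad\delta\geq1,
\end{equation}
and those with $D$ and $E$ interchanged \cite[proof of Theorem 6.2]{CH}. So an orientable MCM module $N$ without free summand is a sum of twists of such extensions $P$, split or not.

These modules belong to plane curves. We have $I_E(1)/zS\cong S/I_D$. The pull-back of $0\to I_D\to S\to S/I_D\to0$ to $I_E(1)$ has free middle term, and its class $\eta$ generates $\Ext^1(I_E(1),I_D)\cong k[u]$. Let $I_\Gamma=(x,z,f)$, with $\deg f=\delta$. Pulling back $I_\Gamma\to(S/I_D)(-\delta)$ to $I_E(1-\delta)$ gives an extension \eqref{eq-P} of class $f\eta$, together with a resolution $0\to S(-\delta)\to P\to I_\Gamma\to0$. We take $f=u^\delta$ for the non-split extension and $f=yu^{\delta-1}$ for the split one. By a change of coordinates, $D$ may be any plane of its ruling.

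Write $N_{\leq m}$ for the submodule generated in degrees $\leq m$. Call $C$ {\em tight} if it has a resolution $0\to L\to N\to I_C\to0$, with $N$ as above, such that
\[
\rk L_{\leq m}=\max\{\rk N_{\leq m}-1,\,0\}\qquad\text{for all }m .
\]
The curves $\Gamma$ are tight. A tight curve is minimal. Indeed, consider any resolution $0\to L'\to N\oplus L''\to I_{C'}(h)\to0$ with $L',L''$ free. Then $L'_{\leq m}$ is saturated, while $N_{\leq m}$ is either zero or not free. So $\rk L'_{\leq m}\leq\rk(L\oplus L'')_{\leq m}$ for all $m$, and first Chern classes give $h\geq0$. Thus $C$ has no strictly descending biliaison, and is minimal by the Lazarsfeld-Rao property.

We construct a tight curve for each $N$, up to twist, by induction on the rank. In rank two we take $\Gamma$. Otherwise split off a twist of some $P$ containing a generator of least degree. Let $C'$ be a tight curve for the complement, with resolution $0\to L'\to N'\to I_{C'}\to0$. Let $f_1$ be the initial degree of $N'$. By tightness, $I_{C'}$ contains a form $F_1\neq0$ of degree $f_1$. Up to twist, $N=N'(-f_2)\oplus P(-f_1)$ with $f_2\geq1$.

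Choose the plane of $\Gamma$ so that $F_1$ does not vanish on it, and let $F_2$ be a general form of degree $f_2$ that does. Then $F_1,F_2$ is a regular sequence. By \cite[Lemma 2.2]{HMN}, the liaison addition $I_C=F_2I_{C'}+F_1I_\Gamma$ is the quotient of $N$ by
\[
L'(-f_2)\oplus S(-\delta-f_1)\oplus S(-f_1-f_2).
\]
The summands $N'(-f_2)$ and $P(-f_1)$ begin in degrees $f_1+f_2\geq f_1+1$, so $C$ is tight.

If $\delta=1$, then $C$ is a line, or the liaison addition of $C'$ and a line. If $\delta\geq2$, repeat the last step of the construction with $f/u$ in place of $f$, keeping all other choices. This gives a tight curve $C_0\subset C$ with $I_{C_0}/I_C\cong(S/I_\Lambda)(-m)$ for some $m$, where $I_\Lambda=(x,z,u)$. The fibered product $G$ of $I_{C_0}$ and $S(-m)$ over this quotient is an extension of $I_{C_0}$ by $I_\Lambda(-m)$, and $G\cong I_C\oplus S(-m)$. So $C$ is a liaison extension of $C_0$ by $\Lambda$, of degrees $(m,0)$.

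The last statement follows by induction on the degree and the Lazarsfeld-Rao property for CI-biliaison.
\end{proof}

\section{Conclusion}

On quadrics, liaison extension does what liaison addition could not. Together with CI-biliaison, extension with linear spaces generates every even Gorenstein liaison class from any one of its members.

On the non-singular quadric threefold the ascending structure of every class is now known up to deformation. The minimal curves form one irreducible family, as they do for CI-liaison. The statement that everything ascends from this family is false in general. However, it fails only for the exceptional Rao modules, and then by exactly one more family.

Two points are left open. Theorem \ref{thm-main} reaches the general curve of each type without deformation, but we have not determined which special curves need one. On the quadric with one double point, our ascending theorem covers only the ACM class; for the other classes we have Theorem \ref{thm-gen}, which gives no control of degrees.

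\begin{thebibliography}{99}

\bibitem{BBM} E.~Ballico, G.~Bolondi, J.~Migliore, {\em The Lazarsfeld-Rao problem for liaison classes of two-codimensional subschemes of $\PP^n$}, Amer. J. Math. {\bf 113} (1991), 117--128.

\bibitem{BM} G.~Bolondi, J.~Migliore, {\em The Lazarsfeld-Rao property on an arithmetically Gorenstein variety}, Manuscripta Math. {\bf 78} (1993), 347--368.

\bibitem{BEH} R.-O.~Buchweitz, D.~Eisenbud, J.~Herzog, {\em Cohen-Macaulay modules on quadrics}, Lecture Notes in Math. {\bf 1273}, Springer, 1987, 58--116.

\bibitem{CDH} M.~Casanellas, E.~Drozd, R.~Hartshorne, {\em Gorenstein liaison and ACM sheaves}, J. Reine Angew. Math. {\bf 584} (2005), 149--171.

\bibitem{CH} M.~Casanellas, R.~Hartshorne, {\em Gorenstein biliaison and ACM sheaves}, J. Algebra {\bf 278} (2004), 314--341.

\bibitem{Ch} M.-C.~Chang, {\em A filtered Bertini-type theorem}, J. Reine Angew. Math. {\bf 397} (1989), 214--219.

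\bibitem{D} E.~Drozd, {\em ACM sheaves on a nonsingular quadric hypersurface in $\PP^4_k$}, arXiv:math/0409243.

\bibitem{H} R.~Hartshorne, {\em On Rao's theorems and the Lazarsfeld-Rao property}, Ann. Fac. Sci. Toulouse Math. {\bf 12} (2003), 375--393. Cited with the numbering of arXiv:math/0302078.

\bibitem{HMN} R.~Hartshorne, J.~Migliore, U.~Nagel, {\em Liaison addition and the structure of a Gorenstein liaison class}, arXiv:math/0611953.

\bibitem{MR} F.~Malaspina, A.~P.~Rao, {\em Horrocks correspondence on ACM varieties}, arXiv:1407.8464.

\bibitem{MP} M.~Martin-Deschamps, D.~Perrin, {\em Sur la classification des courbes gauches}, Ast\'erisque {\bf 184--185} (1990).

\bibitem{N} U.~Nagel, {\em Even liaison classes generated by Gorenstein linkage}, J. Algebra {\bf 209} (1998), 543--584.

\bibitem{Sch} P.~Schwartau, {\em Liaison addition and monomial ideals}, Ph.D. thesis, Brandeis University, 1982.

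\bibitem{So} S.~Somasundaram, {\em Gorenstein linkage of ideals and doubly layered filtrations of MCM modules}, arXiv:2611.21901.

\bibitem{T} R.~W.~Thomason, {\em The classification of triangulated subcategories}, Compositio Math. {\bf 105} (1997), 1--27.

\end{thebibliography}

\end{document}
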